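\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\idim}{\operatorname{idim}}
\newcommand{\mc}{\operatorname{mc}}
\newcommand{\Ball}{\operatorname{Ball}}

\begin{document}

\title{Graph metrics, products of trees, and phylogenetic rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{phylogenetic rank, tree metric, isometric embedding, tropical secant set, random graph}
\subjclass[2020]{05C12, 05C80, 14T15, 54E35}

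\begin{abstract}
The phylogenetic rank of a finite metric, introduced by Pachter and Sturmfels, is the least number of tree metrics whose pointwise maximum is that metric. Ashworth, Clarke, Giansiracusa, Jones, Quijas-Aceves and Ren recently studied this invariant for unweighted graphs and conjectured that its largest value on $n$ vertices is $(1-o(1))n$. We prove their conjecture and find the order of the error term: the largest value is $n-\Theta(\log n)$. The lower bound is attained by dense random graphs, and it survives when a distortion smaller than $6/5$ is allowed. For the upper bound we show that every large connected graph embeds isometrically in a product of at most $n-\frac16\log n$ paths. Thus trees and paths are equally efficient for graph metrics in the worst case, up to the constant in the second-order term.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

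\subsection{Background}

Speyer and Sturmfels \cite{SS04} identified the space of phylogenetic trees with the tropicalization of the Grassmannian $\Gr(2,n)$. From this point of view a mixture of evolutionary histories is a tropical sum, that is, a pointwise maximum, of tree metrics. The number of summands needed to write a given metric is its \emph{phylogenetic rank}, also called its tree rank \cite[\S3.5]{PS05}, \cite{SS09}. Geometrically, it is the least number of metric trees whose product, with the supremum metric, contains the given space isometrically. Cartwright and Chan \cite{CC12} studied the corresponding notion for arbitrary dissimilarity matrices.

Every skew-symmetric $n\times n$ matrix is a sum of at most $n/2$ matrices of rank two, so one might expect about $n/2$ trees to suffice. Ashworth et al.\ \cite{ACG26} examined this for the shortest-path metric of a connected graph with unit edge lengths. They constructed infinite families of rank $\lceil n/2\rceil$ and found small graphs of larger rank. They then conjectured \cite[Conjecture 7.1]{ACG26} that the largest possible ratio of the rank to the number of vertices, which they call the phylogenetic density, tends to $1$.

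When all the trees are required to be paths, one arrives at the older problem of embedding in $\ell_\infty^k$. For graphs this leads to the strong isometric dimension of Fitzpatrick and Nowakowski \cite{FN00}. Ball \cite{Bal90} showed that $n-O(n^{3/4})$ coordinates may be needed, using covers of graphs by complete bipartite subgraphs, and a theorem of R\"odl and Ruci\'nski \cite{RR97} on such covers improves this to $n-O(\log n)$. Their covering theorem is sharp by a result of Tuza \cite{Tuz84}, but such covers only capture metrics with two distances. The general upper bounds, which are also the ones recorded for graphs in \cite{ACG26}, are $n-2$ by Wolfe \cite{Wol67} and $n-\omega(1)$ by Petrov, Stolyarov and Zatitskiy \cite{PSZ10}.

Here we prove the conjecture of \cite{ACG26}, and we determine the order of the second term for graph metrics, both for trees and for paths.

\subsection{Statement of results}

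Write $\rk(G)$ for the phylogenetic rank of a connected graph $G$ and $\idim(G)$ for its strong isometric dimension, so that $\rk(G)\le\idim(G)$. Our main result is the following.

\begin{theorem}[Corollary~\ref{cor:main}]\label{thm:intromain}
There is a constant $C$ such that, for all sufficiently large $n$,
\[
n-C\log n\ \le\ \max_G\rk(G)\ \le\ \max_G\idim(G)\ \le\ n-\tfrac16\log n,
\]
where $G$ runs over the connected graphs on $n$ vertices. In particular, the maximal phylogenetic density tends to $1$.
\end{theorem}

The last sentence by itself has a short proof using graphs of large girth, which we give first (Proposition~\ref{prop:girth}). Those graphs leave an error term polynomial in $n$. To reach a logarithmic one we turn to random graphs, for which the bound also holds for approximate embeddings:

\begin{theorem}[Theorem~\ref{thm:cover}, Corollary~\ref{cor:lower}]\label{thm:introlower}
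Fix $0<p\le10^{-8}$. With probability tending to $1$, the random graph $G(n,1-p)$ is connected, and every embedding of it in a product of metric trees with distortion less than $6/5$ uses at least $n-401p^{-3}\log n$ trees.
\end{theorem}

Behind this is an extension of the R\"odl--Ruci\'nski bound from complete bipartite to complete multipartite subgraphs. Splitting each multipartite graph into bipartite ones would lose a multiplicative factor, so we give a direct proof. Its main step uses Brouwer's fixed point theorem to select a test set of vertices adapted to a given cover.

In the other direction, we construct an embedding for every graph, with no assumption on its diameter or its degrees:

\begin{theorem}[Theorem~\ref{thm:upper}]\label{thm:introupper}
For all sufficiently large $n$, every connected graph on $n$ vertices embeds isometrically in $\ZZ^k$ with the supremum metric for some $k\le n-\frac16\log n$.
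\end{theorem}

\begin{remark}
We have not tried to optimize the constants. The proof of Theorem~\ref{thm:introupper} uses the unit edge lengths in an essential way, and we make no claim of a logarithmic saving for arbitrary finite metric spaces.
\end{remark}

\section{Background and preliminaries}\label{sec:prelim}

All graphs are finite and simple, and $\log$ is the natural logarithm. We write $\overline G$ for the complement of $G$ and $\alpha(G)$ for its independence number. If $G$ is connected with vertex set $V$, then $d$ is its shortest-path metric and $\Ball(v,\rho)=\{u\in V: d(u,v)\le\rho\}$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$.

\subsection{Short maps and phylogenetic rank}

A \emph{metric tree} is a finite tree whose edges are real intervals of positive length, with the path metric. A map $f$ from $V$ to a metric tree $T$ is \emph{short} if $d_T(f(u),f(v))\le d(u,v)$ for all $u,v\in V$. It \emph{realizes} the pair $\{u,v\}$ if equality holds.

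\begin{definition}
The \emph{phylogenetic rank} $\rk(G)$ is the least number of short maps to metric trees such that every pair of vertices is realized by one of them. The \emph{strong isometric dimension} $\idim(G)$ is defined in the same way, using only short functions $V\to\ZZ$.
\end{definition}

More generally, short maps $f_i\colon V\to T_i$ form an embedding with \emph{distortion at most $\lambda$} if $\max_i d_{T_i}(f_i(u),f_i(v))\ge d(u,v)/\lambda$ for all $u,v$.

For each vertex $v$, the function $d(v,\cdot)$ is short and realizes every pair containing $v$. Adding a constant to a short function, or taking the minimum of several short functions, gives a short function again. Using $d(v,\cdot)$ for every $v$ outside a set $X$, we obtain:

\begin{lemma}\label{lem:subset}
Let $G$ be connected with $n$ vertices, and let $X\subseteq V$. If $k$ short functions $V\to\ZZ$ together realize all pairs in $X$, then $\idim(G)\le n-|X|+k$.
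\end{lemma}

\subsection{Multipartite covers}

A graph is \emph{complete multipartite} if its vertex set is divided into parts in such a way that two vertices are adjacent exactly when they lie in different parts. A \emph{biclique} is such a graph with two parts, called its sides, which we allow to be empty. For a graph $H$, let $\mc(H)$ be the least number of complete multipartite subgraphs of $H$ that together contain every edge of $H$. These subgraphs need not be induced or spanning.

\subsection{Probabilistic estimates}

Let $X$ be a sum of independent $\{0,1\}$-valued random variables, and let $\lambda>0$. We use Chernoff's inequalities \cite[\S2.1]{JLR00} in the form
\begin{equation}\label{eq:chernoff}
\begin{aligned}
\Pr(X\le\lambda/2)&\le e^{-\lambda/8}&&\text{if }\mathbb E X\ge\lambda,\\
\Pr(X\ge2\lambda)&\le e^{-\lambda/8}&&\text{if }\mathbb E X\le\lambda.
\end{aligned}
\end{equation}
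We also use that, for $0<\theta\le1$, a set of size $k$ has at most $(e/\theta)^{\theta k}$ subsets of size at most $\theta k$.

\section{Proof of the density conjecture}\label{sec:density}

In a graph of diameter two, the pairs at distance two are the edges of the complement. We first describe which of them one tree can account for. The link with multipartite graphs goes back to the treatment of $0/1$ dissimilarity matrices in \cite{CC12}; here is a version for graph metrics that tolerates some error.

\begin{lemma}\label{lem:onetree}
Let $G$ have diameter at most two, and let $f\colon V\to T$ be a short map to a metric tree. Then there is a complete multipartite subgraph of $\overline G$ that has as an edge every pair $\{u,v\}$ with $d_T(f(u),f(v))>5/3$.
\end{lemma}

\begin{proof}
Replace $T$ by the subtree spanned by $f(V)$, which has diameter at most $2$. Let $o$ be the midpoint of a longest path in $T$, so that every point of $T$ is within distance $1$ of $o$. Let $V_0$ be the set of vertices $v$ with $d_T(o,f(v))>2/3$. For $v\in V_0$, let $\pi(v)$ be the point at distance $1/6$ from $o$ on the path from $o$ to $f(v)$. Let $S$ be the complete multipartite graph on $V_0$ whose parts are the fibers of $\pi$.

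If $\pi(u)\ne\pi(v)$, then the paths from $o$ to $f(u)$ and to $f(v)$ share a segment of length less than $1/6$. Hence
\[
d(u,v)\ge d_T(f(u),f(v))>\tfrac23+\tfrac23-\tfrac13=1,
\]
which shows that $S$ is a subgraph of $\overline G$.

Now suppose that $d_T(f(u),f(v))>5/3$. Both images are within distance $1$ of $o$, so both are farther than $2/3$ from $o$, and $u,v\in V_0$. If we had $\pi(u)=\pi(v)$, the distance between the images would be at most $\frac56+\frac56=\frac53$. So $\{u,v\}$ is an edge of $S$.
\end{proof}

Since $2/\lambda>5/3$ when $\lambda<6/5$, applying the lemma to each factor of an embedding gives the following.

\begin{corollary}\label{cor:mc}
If $G$ has diameter at most two, then every embedding of $G$ in a product of metric trees with distortion less than $6/5$ uses at least $\mc(\overline G)$ trees. In particular, $\rk(G)\ge\mc(\overline G)$.
\end{corollary}

As in Ball's argument for $\ell_\infty^k$ \cite{Bal90}, excluding short cycles now forces a cover to consist of stars.

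\begin{proposition}\label{prop:girth}
Let $H$ be a graph on $n$ vertices with no cycle of length $3$ or $4$ and with $\alpha(H)<n/2$. Then $\overline H$ is connected and $\rk(\overline H)\ge n-\alpha(H)$. Consequently, the maximum of $\rk(G)/n$ over connected graphs on $n$ vertices tends to $1$.
\end{proposition}

\begin{proof}
Neighborhoods in $H$ are independent sets. If $u$ and $v$ are adjacent in $H$, the union of their neighborhoods contains $u$ and $v$ and has at most $2\alpha(H)<n$ elements. So they have a common neighbor in $\overline H$, and $\overline H$ has diameter at most two.

A complete multipartite graph that has an edge, but no cycle of length $3$ or $4$, is a star. If stars cover the edges of $H$, the vertices that are not centers form an independent set. Therefore $\mc(H)\ge n-\alpha(H)$, and Corollary~\ref{cor:mc} applies.

By a theorem of Erd\H{o}s \cite{Erd59}, there is $c>0$ such that for all large $n$ some graph $H$ on $n$ vertices has no cycle of length $3$ or $4$ and has $\alpha(H)\le n^{1-c}$. As $\rk(G)\le n$ always holds, the last assertion follows.
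\end{proof}

\begin{example}
The Hoffman--Singleton graph has $50$ vertices, girth $5$ and independence number $15$. Its complement therefore has phylogenetic rank at least $35$.
\end{example}

\begin{remark}
One star-shaped tree realizes all pairs in a clique, so $\rk(\overline H)\le n-\alpha(H)+1$. A triangle-free graph has an independent set of size at least $\sqrt n-1$. Hence the graphs of Proposition~\ref{prop:girth} cannot give the lower bound of Theorem~\ref{thm:intromain}.
\end{remark}

\section{Multipartite covers of random graphs}\label{sec:random}

In this section we bound $\mc(H)$ from below for a random graph $H$ of constant density. Such a graph has many complete multipartite subgraphs other than stars. The plan is to show that, after $O(\log n)$ vertices are deleted, all but $O(\log n)$ of the remaining vertices are nevertheless centers of distinct stars in any small cover. We detect these stars by their degrees into a test set.

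\subsection{A test set adapted to a cover}

The following lemma applies to an arbitrary family of graphs. Its proof is an equilibrium argument, similar in spirit to the construction of optimal strategies in tournament games \cite{FR92}.

\begin{lemma}\label{lem:testset}
Let $V$ be a set of size $n\ge2$, and let $S_1,\dots,S_t$ be graphs on subsets of $V$, with $1\le t\le n$. Write $N_i(v)$ for the neighborhood of $v$ in $S_i$, which is empty if $v$ is not a vertex of $S_i$. Let $0<\varepsilon\le1/4$ and $m\ge8\varepsilon^{-1}\log n$. Then there is a set $W\subseteq V$ such that, with $k=\max\{m,|W|\}$:
\begin{enumerate}
\item for every $v\notin W$ there is an $i$ with $|N_i(v)\cap W|\ge\varepsilon k$;
\item for every $v\in W$ and every $i$ we have $|N_i(v)\cap W|\le16\varepsilon k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find a fractional solution. For $x\in[0,1]^V$ and $Y\subseteq V$, write $x(Y)=\sum_{v\in Y}x_v$, and put
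\[
\kappa(x)=\max\{m,x(V)\},\qquad \varphi_v(x)=\max_i x(N_i(v)).
\]
Consider the continuous map from $[0,1]^V$ to itself whose $v$-coordinate is the point of $[0,1]$ nearest to $x_v+4\varepsilon\kappa(x)-\varphi_v(x)$. By Brouwer's theorem it has a fixed point $x$. Setting $\kappa=\kappa(x)$, we have
\begin{equation}\label{eq:fixed}
x_v<1\ \Longrightarrow\ \varphi_v(x)\ge4\varepsilon\kappa,
\qquad
x_v>0\ \Longrightarrow\ \varphi_v(x)\le4\varepsilon\kappa.
\end{equation}

Now put each $v$ in $W$ independently with probability $x_v$. We ask for the following, the last two for all $i$ and $v$:
\begin{itemize}
\item $|W|\le2\kappa$;
\item $|W|\ge\kappa/2$, if $x(V)=\kappa$;
\item $|N_i(v)\cap W|\ge2\varepsilon\kappa$, if $x(N_i(v))\ge4\varepsilon\kappa$;
\item $|N_i(v)\cap W|\le8\varepsilon\kappa$, if $x(N_i(v))\le4\varepsilon\kappa$.
\end{itemize}
By \eqref{eq:chernoff}, each requirement fails with probability at most $e^{-\varepsilon\kappa/2}\le n^{-4}$. There are at most $2n^2+2<n^4$ of them, so some outcome $W$ of positive probability meets them all.

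The first requirement and $m\le\kappa$ give $k\le2\kappa$. Either $\kappa=m$ or the second requirement applies, so $\kappa\le2k$. If $v\notin W$, then $x_v<1$, and \eqref{eq:fixed} gives an $i$ with $|N_i(v)\cap W|\ge2\varepsilon\kappa\ge\varepsilon k$. If $v\in W$, then $x_v>0$, and \eqref{eq:fixed} gives $|N_i(v)\cap W|\le8\varepsilon\kappa\le16\varepsilon k$ for all $i$.
\end{proof}

\subsection{Properties of the random graph}

For the rest of this section, fix $0<p\le10^{-8}$ and set
\[
\varepsilon=p^{3/2},\qquad m=\lceil200\,\varepsilon^{-2}\log n\rceil,\qquad r=\lfloor\varepsilon m/8\rfloor.
\]
For large $n$ we have $r\ge16\varepsilon^{-1}\log n$. Since the test set depends on the cover, we need properties that hold for all vertex sets at once.

\begin{lemma}\label{lem:random}
With high probability, the graph $H=G(n,p)$ has the following properties.
\begin{enumerate}
\item[(P1)] For every $W\subseteq V$, with $k=\max\{m,|W|\}$, there do not exist $r$ disjoint pairs of vertices each having at least $\varepsilon k/2$ common neighbors in $W$.
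\item[(P2)] Every $U\subseteq V$ with $|U|\ge m/2$ spans at least $p|U|^2/5$ edges.
\item[(P3)] For every $W\subseteq V$ of size $k\ge m$, the union of at most $k$ bicliques in $H[W]$, all of whose sides have size at most $16\varepsilon k$, has fewer than $pk^2/40$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
For (P1), fix $k\ge m$, a set $W$ of size at most $k$, and $r$ disjoint pairs. Let $W'$ be obtained from $W$ by removing the vertices of these pairs. As $2r\le\varepsilon k/4$, a pair with at least $\varepsilon k/2$ common neighbors in $W$ has at least $j=\lceil\varepsilon k/4\rceil$ of them in $W'$. For a given pair, this has probability at most
\[
\binom kj p^{2j}\le\Bigl(\frac{4ep^2}{\varepsilon}\Bigr)^{j}=(4e\sqrt p\,)^j\le e^{-\varepsilon k/4}.
\]
These $r$ events concern disjoint sets of potential edges, so they all occur with probability at most $e^{-r\varepsilon k/4}\le n^{-4k}$. There are at most $(n+1)^k\le n^{2k}$ choices for $W$ and at most $n^{2r}\le n^k$ choices for the pairs. Thus (P1) fails with probability at most $\sum_{k\ge m}n^{-k}=o(1)$.

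For (P2), fix $U$ of size $u\ge m/2$. We have $pu^2/5\le\frac12p\binom u2$. By \eqref{eq:chernoff}, the probability that $U$ spans too few edges is at most $e^{-pu(u-1)/16}\le n^{-2u}$. There are at most $n^u$ such sets, and summing over $u$ gives $o(1)$.

For (P3), we may assume that there are exactly $k$ bicliques, by adding empty ones. The number of ways to choose $W$ and the $2k$ sides is at most
\[
n^k\Bigl(\frac{e}{16\varepsilon}\Bigr)^{32\varepsilon k^2}\le n^k\,p^{-48\varepsilon k^2}\le n^k\,p^{-pk^2/80},
\]
where the last step uses $48\sqrt p\le1/80$. If the union of the chosen bicliques has at least $pk^2/40$ edges, it lies in $H$ with probability at most $p^{pk^2/40}$. So (P3) fails with probability at most
\[
\sum_{k\ge m}n^kp^{pk^2/80}\le\sum_{k\ge m}n^{-k}=o(1),
\]
because $m\ge160p^{-1}\log n$ and $\log(1/p)\ge1$.
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{thm:cover}
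Fix $0<p\le10^{-8}$. With high probability, $H=G(n,p)$ satisfies
\[
\mc(H)\ge n-401p^{-3}\log n.
\]
\end{theorem}

\begin{proof}
Let $n$ be large and let $H$ satisfy (P1)--(P3). Since $2m\le401p^{-3}\log n$, it suffices to show that $\mc(H)>n-2m$. Suppose instead that complete multipartite subgraphs $S_1,\dots,S_t$ cover the edges of $H$, with $t\le n-2m$. By (P2) we have $t\ge1$. Take $W$ and $k$ from Lemma~\ref{lem:testset}.

Call a pair of vertices \emph{heavy} if it has at least $\varepsilon k/2$ common $H$-neighbors in $W$. Let $R$ be the union of a maximal family of disjoint heavy pairs. Every heavy pair meets $R$, and (P1) gives $|R|<2r\le\varepsilon m/4$. For each $v\in V\setminus(W\cup R)$, use part (1) of Lemma~\ref{lem:testset} to choose an index $i(v)$ such that
\[
Z_v=N_{i(v)}(v)\cap W
\]
has at least $\varepsilon k$ elements.

We claim that \emph{every edge of $S_{i(v)}$ that avoids $R$ contains $v$}. Let $u\notin R\cup\{v\}$ be a vertex of $S_{i(v)}$, and let $Q$ be the part containing it. Every element of $Z_v\setminus Q$ is a common neighbor of $u$ and $v$. The pair $\{u,v\}$ misses $R$, so it is not heavy, and therefore $|Z_v\setminus Q|<\varepsilon k/2\le|Z_v|/2$. At most one part can contain more than half of $Z_v$. Hence all vertices of $S_{i(v)}$ outside $R\cup\{v\}$ lie in a single part, which proves the claim.

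Next, the map $v\mapsto i(v)$ is injective. Indeed, suppose that $i(v)=i(v')$. Since $|Z_{v'}|>|R|$, there is some $z\in Z_{v'}\setminus R$. By the claim, the edge $\{v',z\}$ contains $v$. As $z\in W$ and $v\notin W$, we get $v=v'$. It follows that
\[
n-|W|-|R|\le t\le n-2m.
\]
Thus $|W|>m$, so $k=|W|$. Moreover, the number of indices that are not of the form $i(v)$ is at most
\[
t-(n-k-|R|)\le k.
\]
Call these indices \emph{unused}.

Let $U=W\setminus R$. Then $|U|\ge k/2$, so $H[U]$ has at least $pk^2/20$ edges by (P2). By the claim, none of these edges lies in a graph $S_{i(v)}$. They are therefore covered by the graphs $S_i[U]$ with $i$ unused.

For each unused $i$, color the parts of $S_i[U]$ red or blue, independently and uniformly at random. Let $B_i$ be the biclique between the red and the blue vertices. Each edge of $S_i[U]$ lies in $B_i$ with probability $1/2$. So for some choice of colors, the union of the $B_i$ has at least $pk^2/40$ edges. Discard the $B_i$ that have no edges. Each side of a remaining $B_i$ is contained in $N_i(u)\cap W$, where $u\in W$ is any vertex of the other side. By part (2) of Lemma~\ref{lem:testset}, it has at most $16\varepsilon k$ elements. This contradicts (P3).
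\end{proof}

\begin{corollary}\label{cor:lower}
Fix $0<p\le10^{-8}$. With high probability, $G=G(n,1-p)$ is connected, and every embedding of $G$ in a product of metric trees with distortion less than $6/5$ uses at least $n-401p^{-3}\log n$ trees.
\end{corollary}

\begin{proof}
The probability that some two vertices have no common neighbor in $G$ is at most $n^2(1-(1-p)^2)^{n-2}=o(1)$. So $G$ has diameter at most two with high probability. Its complement is distributed as $G(n,p)$, and we conclude by Corollary~\ref{cor:mc} and Theorem~\ref{thm:cover}.
\end{proof}

\section{Embeddings in products of paths and the maximal rank}\label{sec:upper}

By Lemma~\ref{lem:subset}, to prove Theorem~\ref{thm:introupper} we need a set $X$ whose pairs can be realized with substantially fewer than $|X|$ functions. If some vertex has very large degree, Ramsey's theorem provides one. Otherwise we take $X=A\cup B$, where $A$ is a small connected set and $B$ lies far from $A$ in a common direction. We need no control over the distances within $B$ beyond the triangle inequality.

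\subsection{Two sets sharing their coordinates}

\begin{lemma}\label{lem:twosets}
Let $G$ be connected with $n$ vertices, let $\rho\ge1$ be an integer, and let $o,z$ be vertices with $d(o,z)=2\rho$. Let $A$ and $B$ be vertex sets of size $s\ge1$ such that:
\begin{enumerate}
\item $A\subseteq\Ball(o,\rho)$;
\item $d(o,b)=2\rho+d(z,b)$ for every $b\in B$;
\item for each $a\in A$, the number $h(a)=d(a,b)-d(o,b)$ does not depend on $b\in B$.
\end{enumerate}
Then $\idim(G)\le n-s+1$.
\end{lemma}

\begin{proof}
By (1) and (2), the sets $A$ and $B$ are disjoint. By Lemma~\ref{lem:subset}, it suffices to realize all pairs in $A\cup B$ with $s+1$ short integer-valued functions.

One function handles all pairs between $A$ and $B$. Put
\[
g(v)=\min_{a\in A}\bigl(d(a,v)-h(a)\bigr).
\]
For $b\in B$ we have $g(b)=d(o,b)$ by (3), and for $a\in A$ we have $g(a)\le-h(a)$. Hence $g(b)-g(a)\ge d(o,b)+h(a)=d(a,b)$. As $g$ is short, it realizes $\{a,b\}$.

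Now write $A=\{a_1,\dots,a_s\}$ and $B=\{b_1,\dots,b_s\}$, and put
\[
c_i=d(o,b_i)-3\rho,\qquad f_i(v)=\min\{\,d(a_i,v)+c_i,\ d(b_i,v)\,\}.
\]
For $a\in A$, condition (1) gives
\[
d(a_i,a)+c_i\le d(o,b_i)-\rho\le d(b_i,a).
\]
For $b\in B$, conditions (2) and (1) give
\[
d(b_i,b)\le d(b_i,z)+d(z,b)=d(o,b_i)+d(o,b)-4\rho\le d(a_i,b)+c_i.
\]
So $f_i$ agrees with $d(a_i,\cdot)+c_i$ on $A$ and with $d(b_i,\cdot)$ on $B$. It therefore realizes every pair in $A$ that contains $a_i$ and every pair in $B$ that contains $b_i$. The functions $g,f_1,\dots,f_s$ are as required.
\end{proof}

\subsection{The upper bound}

\begin{theorem}\label{thm:upper}
For all sufficiently large $n$, every connected graph $G$ on $n$ vertices satisfies $\idim(G)\le n-\frac16\log n$.
\end{theorem}

\begin{proof}
Let $\Delta$ be the maximum degree of $G$.

Suppose first that $\Delta\ge n^{1/4}$, and let $q=\lfloor\frac18\log_2n\rfloor$, so that $4^q\le\Delta$. Every graph on $4^q$ vertices has a clique or an independent set of size $q$ \cite{ES35}. Take such a set $X$ in the neighborhood of a vertex of degree $\Delta$. The distances between distinct elements of $X$ are then all $1$ or all $2$. Label the elements of $X$ by distinct binary strings of length $\lceil\log_2q\rceil$, and let $X_j$ consist of those whose $j$th digit is $1$. When $X_j$ is nonempty, the function $\min_{x\in X_j}d(x,\cdot)$ realizes all pairs between $X_j$ and $X\setminus X_j$. Every pair in $X$ is separated by some $X_j$, so Lemma~\ref{lem:subset} gives
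\[
\idim(G)\le n-q+\lceil\log_2q\rceil.
\]
This is enough for large $n$, because $8\log2<6$.

Suppose now that $\Delta<n^{1/4}$, and let $s=\lfloor\frac14\log_3n\rfloor$, which we may assume is at least $2$. Let $\rho\ge1$ be the least integer such that some ball of radius $\rho$ has at least $s$ vertices, and let $o$ be the center of such a ball. Let $A$ consist of the first $s$ vertices found by a breadth-first search from $o$. Then $o\in A\subseteq\Ball(o,\rho)$, and $G[A]$ is connected.

We next bound the size of $\Ball(o,2\rho)$. If $\rho=1$, it is at most $1+\Delta^2$. If $\rho\ge2$, then every ball of radius $\rho-1$ has fewer than $s$ vertices and $2\rho\le4(\rho-1)$, so it is at most $s^4$. In either case, for large $n$,
\[
|\Ball(o,2\rho)|\le2\sqrt n.
\]
Each vertex outside this ball is joined to $o$ by a shortest path, which passes through a vertex at distance exactly $2\rho$ from $o$. Hence there is a vertex $z$ with $d(o,z)=2\rho$ for which
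\[
P=\{\,b\in V: d(o,b)=2\rho+d(z,b)\,\}
\]
has at least $(n-2\sqrt n)/(2\sqrt n)\ge\sqrt n/3$ elements.

To each $b\in P$ associate the vector $\bigl(d(a,b)-d(o,b)\bigr)_{a\in A}$. Its entry at $o$ is zero, and its entries change by $-1$, $0$ or $1$ along each edge of a spanning tree of $G[A]$. So there are at most $3^{s-1}\le n^{1/4}/3$ possible vectors, and at least $n^{1/4}\ge s$ elements of $P$ share the same one. Let $B$ consist of $s$ such elements. Lemma~\ref{lem:twosets} gives $\idim(G)\le n-s+1$. This is enough for large $n$, because $4\log3<6$.
\end{proof}

Taking $p=10^{-8}$ in Corollary~\ref{cor:lower}, and combining it with Theorem~\ref{thm:upper} and the inequality $\rk(G)\le\idim(G)$, we obtain the main result:

\begin{corollary}\label{cor:main}
There is a constant $C$ such that, for all sufficiently large $n$, the maximum of $\rk(G)$ and the maximum of $\idim(G)$ over connected graphs $G$ on $n$ vertices both lie between $n-C\log n$ and $n-\frac16\log n$.
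\end{corollary}

\end{document}
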